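\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Spectral gaps without reducibility]{Exponential decay of spectral gaps for Liouville frequencies without reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Liu and Shi on the exponential decay of spectral gaps for small analytic quasi-periodic potentials with Liouville frequencies. It uses periodic approximation, Jensen's formula and Wirtinger's inequality. The constants are explicit.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the quasi-periodic Schr\"odinger operator
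\begin{equation}\label{op}
(H_{\alpha,\theta}\psi)_j=\psi_{j+1}+\psi_{j-1}+\lambda f(\theta+j\alpha)\psi_j,\qquad \psi\in\ell^2(\Z),
\end{equation}
with real analytic $f:\R/\Z\to\R$, $f\not\equiv0$, real coupling $\lambda$ and irrational frequency $\alpha$. The choice $f(x)=2\cos 2\pi x$ gives the almost Mathieu operator (AMO).

The spectrum $\Sigma$ is the same for all phases $\theta$. Let $[E_{\min},E_{\max}]$ be its convex hull, and let $\rho(E)\in[0,\frac12]$ be the fibered rotation number. For $m\in\Z\setminus\{0\}$, write
\begin{equation}\label{gap}
[E_m^-,E_m^+]=\{E\in\R: 2\rho(E)\equiv m\alpha \bmod \Z\}.
\end{equation}
By the gap labelling theorem \cite{JM}, the components of $[E_{\min},E_{\max}]\setminus\Sigma$ are the nonempty intervals among the $G_m=(E_m^-,E_m^+)$. In particular $E_m^+-E_m^-\to0$ as $|m|\to\infty$, and the question is how fast. The frequency enters through
\[
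\beta(\alpha)=\limsup_{k\to\infty}\frac{-\ln\|k\alpha\|_{\R/\Z}}{k},
\]
and it is called Liouville when $\beta(\alpha)>0$.

The first upper bounds were for Diophantine frequencies. Moser and P\"oschel \cite{MP} proved exponential decay along certain labels, and Hadj Amor \cite{Amor} proved subexponential decay for all labels. Exponential decay for all labels is due to Damanik and Goldstein \cite{DG} in the continuum, and to Leguil \cite{Leg} and Leguil, You, Zhao and Zhou \cite{LYZZ} on the lattice. The last paper also covers $\beta(\alpha)=0$. Ge, You and Zhou \cite{GYZ} determined the exact rate for the noncritical AMO with Diophantine frequency. For finitely differentiable potentials, see \cite{CGH}.

Liu and Shi \cite{LS} were the first to treat Liouville frequencies; see also \cite{SY} for the extended Harper's model. We reprove their main theorem in the following form, where $\|f\|_a=\sup_{|\Im z|\le a}|f(z)|$.

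\begin{thm}\label{main}
Suppose that $f$ is analytic on $\{z\in\C/\Z:|\Im z|<h\}$ and that $\beta(\alpha)\le h/25$. Let $\lambda_0=\min\{1,h^2/16\}/\|f\|_{h/2}$. If $|\lambda|\le\lambda_0$, there is $m_\star=m_\star(\lambda,f,h,\alpha)$ such that
\[
E_m^+-E_m^-\le e^{-\frac h5|m|}\qquad\text{for }|m|\ge m_\star .
\]
For the AMO, the same conclusion holds with $\lambda_0=e^{-25h}$.
\end{thm}

This is \cite[Theorem 1.1]{LS}, with its unspecified absolute constant equal to $5$. It follows from a bound on the decay rate
\[
\gamma=\liminf_{|m|\to\infty}\frac{-\ln(E_m^+-E_m^-)}{|m|}\in[0,\infty].
\]

\begin{thm}\label{rate}
Suppose that $\beta(\alpha)<\infty$.
\begin{enumerate}
\item[(i)] If $f$ is analytic near $\{|\Im z|\le a\}$ and $\delta=\|\lambda f\|_a\in(0,1]$, then
\[
\gamma\ge2\pi\big(a-\sqrt\delta-5\beta(\alpha)\big).
\]
\item[(ii)] For the AMO with $0<|\lambda|<1$, one has $\gamma\ge-\ln|\lambda|-10\pi\beta(\alpha)$.
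\end{enumerate}
\end{thm}

\begin{rem}
(1) The other two gap estimates of \cite{LS} follow. For a trigonometric polynomial, $h$ may be as large as we like, so any prescribed rate is reached at small coupling \cite[Theorem 1.2]{LS}. If $|\lambda|\le e^{-64\beta(\alpha)}$ in (ii), then $E_m^+-E_m^-\le|\lambda|^{|m|/2}$ for large $|m|$ \cite[Theorem 1.3]{LS}. We do not revisit the application to homogeneity of the spectrum.

(2) For Diophantine $\alpha$, equality holds in (ii) by \cite{GYZ}.
\end{rem}

The proof in \cite{LS} starts from almost localization for the Aubry dual operator, established for Liouville frequencies by Liu and Yuan \cite{LY1,LY2} after \cite{AJ}. It then reduces the cocycle at a gap edge to a parabolic matrix, with estimates, and performs two steps of Moser--P\"oschel averaging. The other proofs of exponential gap decay for \eqref{op} that we know also pass through quantitative reducibility.

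None of these steps is needed here. Take the midpoint of a gap $G_m$ of length $g$, and replace $\alpha$ by a convergent $p/q$ so close that this energy stays in a gap. The transfer matrix over one period is then hyperbolic on a complex strip. Let $P(z)$ be its eigenprojection onto the expanding direction. We estimate the mean of $\ln\|P\|$ on the circles $\Im z=\pm y$ in two ways.
\begin{itemize}
\item On one of them it is at least $2\pi|m|y-\ln2$, because the range of $P$ winds $|m|$ times along the real circle.
\item On both it is at most $(1+o(1))\ln(1/g)$. Indeed, $\|P\|\le C/g$ somewhere on each horizontal circle, and subharmonicity turns this into a bound on the mean.
\end{itemize}
Comparing the two estimates proves the theorems.

The second estimate is modelled on the angle estimate in Avila's proof of the almost reducibility conjecture for $\beta(\alpha)=0$ \cite[Section 4]{Av23}. The comparison of the angle with the expansion rate in Theorem \ref{proj}(ii), the form of Lemma \ref{step}, and its iteration along continued fraction denominators are his. In that argument, hyperbolicity on the strip and an a priori bound for the angle come from \cite{Av15} and \cite{BJ}. We observe that at a rational frequency both take a few lines, and that the iteration tolerates $\beta(\alpha)>0$. We replace his Brownian motion argument by Carleman's differential inequality \cite{Car}, and we read off the gap length directly from $P$.

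The remaining ideas also have precedents. Lemma \ref{chambers} is Chambers' formula \cite{Cha} and its well-known analytic version (compare \cite{Av10}). Holomorphic projections at rational frequencies are used in \cite{AJS}. A degree is bounded by the logarithm of an analytic norm in \cite[Section 6]{AYZ}. The only results on quasi-periodic operators that our proof quotes are gap labelling and the continuity of the spectrum in the frequency, both of which hold for every $C^1$ potential and every irrational frequency.

Section 2 recalls these two facts. Section 3 constructs $P$, and Section 4 proves the estimate for subharmonic functions. Section 5 deduces Theorems \ref{main} and \ref{rate}.

\section{Basic concepts and notation}

We write $V=\lambda f$, $\Delta_r=\{z\in\C/\Z:|\Im z|\le r\}$ and $t_+=\max\{t,0\}$. Vectors carry the Euclidean norm and matrices the operator norm. For any real $\omega$, the operator $H_{\omega,\theta}$ is \eqref{op} with $\omega$ in place of $\alpha$.

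\subsection{Transfer matrix and discriminant}
Given $E\in\R$ and $\omega=p/q$ in lowest terms, put
\[
A(z)=\begin{bmatrix}E-V(z)&-1\\1&0\end{bmatrix},\qquad
T(z)=A(z+(q-1)\omega)\cdots A(z+\omega)A(z),
\]
and $D(z)=\operatorname{tr}T(z)$. Since $A(z+q\omega)=A(z)$,
\begin{equation}\label{cov}
T(z+\omega)=A(z)T(z)A(z)^{-1}.
\end{equation}
Hence $D$ has period $1/q$.

\subsection{Rational approximation}
Let $p_k/q_k$, $k\ge0$, be the continued fraction convergents of $\alpha$, with $q_0=1$. They satisfy
\begin{equation}\label{cf}
\Big|\alpha-\frac{p_k}{q_k}\Big|\le\frac1{q_kq_{k+1}}\le\frac1{q_k^2},\qquad
\Big|\frac{p_n}{q_n}-\frac{p_k}{q_k}\Big|\le\frac1{q_k^2}\quad(k\le n).
\end{equation}
In particular $\|q_k\alpha\|_{\R/\Z}\le1/q_{k+1}$, so for every $b>\beta(\alpha)$,
\begin{equation}\label{beta}
q_{k+1}\le C(\alpha,b)\,e^{bq_k}\qquad(k\ge0).
\end{equation}

\begin{lem}[Proposition 7.1, \cite{AMS}]\label{cont}
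There is a constant $C_V$, depending only on $V$, such that for all $\omega$ sufficiently close to $\alpha$ and all $\theta$, every point of $\sigma(H_{\omega,\theta})$ lies within $C_V|\omega-\alpha|^{1/2}$ of $\Sigma$.
\end{lem}

\subsection{The label as a degree}
For real $E\notin\sigma(H_{\omega,x})$, consider the real solutions of $H_{\omega,x}\psi=E\psi$ that are square summable at $-\infty$. Their data $(\psi_0,\psi_{-1})$ form a line $U(\omega,x)\subset\R^2$. We identify the line through a unit vector $(u_1,u_2)$ with the point $(u_1+iu_2)^2$ of the unit circle, so that a loop of lines has a degree. The following form of gap labelling is standard.

\begin{lem}\label{degree}
Let $E\in G_m$, and let $\Omega$ be an interval containing $\alpha$ such that $\operatorname{dist}(E,\sigma(H_{\omega,x}))$ is bounded away from zero for $\omega\in\Omega$, $x\in\R/\Z$. Then $U(\omega,\cdot)$ has degree $\pm m$ for every $\omega\in\Omega$.
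\end{lem}

\begin{proof}
The entries $\mathcal G(j,l)$ of $(H_{\omega,x}-E)^{-1}$ are continuous in $(\omega,x)$. The vectors $(\mathcal G(0,l),\mathcal G(-1,l))$, $l=0,1$, lie in $U(\omega,x)$. They do not both vanish, since $\mathcal G(0,1)=\mathcal G(1,0)$ and
\[
\mathcal G(1,0)+\mathcal G(-1,0)+(V(x)-E)\mathcal G(0,0)=1.
\]
So $U$ is continuous, and its degree $k$ does not depend on $\omega$. At $\omega=\alpha$ we have $A(x)U(\alpha,x)=U(\alpha,x+\alpha)$. An invariant loop of lines of degree $k$ gives $2\rho(E)\equiv\pm k\alpha \bmod\Z$, where the sign is a convention of orientation \cite{JM,Her}. Thus $k=\pm m$.
\end{proof}

\section{The construction of a projection by periodic approximation}

Call $r>0$ \emph{admissible} if $V$ is holomorphic near $\Delta_r$ and, for all large $n$, the discriminant at $\omega=p_n/q_n$ satisfies
\begin{equation}\label{adm}
|D(z)-D(0)|\le1\qquad\text{for all } z\in\Delta_r,\ E\in[E_{\min},E_{\max}].
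\end{equation}
The smallness of the coupling is used only in the next lemma.

\begin{lem}\label{chambers}
In case {\rm(i)} of Theorem \ref{rate}, $r=a-\sqrt\delta$ is admissible if it is positive. In case {\rm(ii)}, every $r>0$ with $|\lambda|e^{2\pi r}<1$ is admissible.
\end{lem}

\begin{proof}
Let $q=q_n$. Only multiples of $q$ occur as frequencies in the Fourier series of $D$.

(i) Choose $E_0\in[-2,2]$ with $|E-E_0|\le\delta$, and let $S=\left[\begin{smallmatrix}E_0&-1\\1&0\end{smallmatrix}\right]$. Then $\|A-S\|\le2\delta$ on $\Delta_a$. In a suitable orthonormal basis of $\C^2$, the matrix $S$ is upper triangular, with diagonal entries of modulus $1$ and corner entry of modulus $|E_0|\le2$. Multiply the second basis vector by $\sqrt\delta$. In the new basis, the matrix of $A(z)$ has norm at most $1+2\sqrt\delta+2\delta/\sqrt\delta$. Hence $|D|\le2e^{4\sqrt\delta q}$ on $\Delta_a$. Estimating the Fourier coefficients, we get on $\Delta_r$
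\[
|D(z)-D(0)|\le8e^{4\sqrt\delta q}\sum_{j\ge1}e^{-2\pi\sqrt\delta jq},
\]
which tends to $0$ as $q\to\infty$.

(ii) Here $D$ is a trigonometric polynomial of degree $q$ whose two extreme coefficients have modulus $|\lambda|^q$. Its only other term is the constant, so $|D(z)-D(0)|\le4(|\lambda|e^{2\pi r})^q\to0$ on $\Delta_r$.
\end{proof}

Fix an admissible $r$. Let $K\ge1$ be the maximum of $\|A(z)\|=\|A(z)^{-1}\|$ over $z\in\Delta_r$ and $E\in[E_{\min},E_{\max}]$, and let $C_0=\max\{30,4C_V\}$.

\begin{thm}\label{proj}
Let $G_m$ be a gap of sufficiently small length $g\in(0,1]$. Let $n$ be the least index with $q_n\ge C_0/g$, and let $\omega=p_n/q_n$. There is a family of rank one projections $P(z)$ of $\C^2$, holomorphic near $\Delta_r$, such that
\begin{enumerate}
\item[(i)] $\|P(z)\|\le2K^{q_n}$ and $\|P(z+\omega)\|\le K^2\|P(z)\|$ for $z\in\Delta_r$;
\item[(ii)] $\displaystyle\min_{x\in\R}\|P(x+iy)\|\le10K^2/g$ for $|y|\le r$;
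\item[(iii)] $\displaystyle\max_{\pm}\int_0^1\ln\|P(x\pm iy)\|\,dx\ge2\pi|m|y-\ln2$ for $0\le y\le r$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be the midpoint of $G_m$ and $q=q_n$. We take $g$ so small, and hence $n$ so large, that \eqref{adm} and Lemma \ref{cont} apply. Since $C_V|\omega-\alpha|^{1/2}\le C_V/q\le g/4$,
\begin{equation}\label{dist}
\operatorname{dist}(E,\sigma(H_{\omega',x}))\ge g/4
\end{equation}
for all real $x$ and all $\omega'$ in the closed interval between $\alpha$ and $\omega$.

We first bound the expansion of $T$ from below, by the argument of Combes and Thomas \cite{CT}. By \eqref{dist} and Floquet theory, $|D(0)|=2\cosh\kappa q$ for some $\kappa>0$, and $H_{\omega,0}\psi=E\psi$ has a nonzero solution $\psi_j=e^{\kappa j}\chi_j$ with $\chi_{j+q}=\pm\chi_j$. Then
\[
((H_{\omega,0}-E)\chi)_j=(1-e^{\kappa})\chi_{j+1}+(1-e^{-\kappa})\chi_{j-1}.
\]
On the $q$-dimensional space of periodic (or antiperiodic) sequences, $H_{\omega,0}$ is self-adjoint and its eigenvalues belong to $\sigma(H_{\omega,0})$. Taking $\ell^2$ norms over one period gives $g/4\le2\sinh\kappa$. As $g\le1$, this implies $\kappa\ge g/10$, and so $\kappa q\ge3$.

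Let $\mu(z)$ and $\mu(z)^{-1}$ be the eigenvalues of $T(z)$, with $|\mu(z)|\ge1$. By \eqref{adm},
\begin{equation}\label{mu}
|\mu(z)|\ge|D(z)|-1\ge e^{\kappa q}-2\ge e^{\kappa q/2}\ge e^{gq/20}>4\qquad(z\in\Delta_r).
\end{equation}
Thus $\mu$ and its eigenprojection
\[
P(z)=\frac{T(z)-\mu(z)^{-1}\,\mathrm{Id}}{\mu(z)-\mu(z)^{-1}}
\]
are single-valued and holomorphic near $\Delta_r$.

(i) The formula gives $\|P\|\le\|T\|+1\le2K^q$. By \eqref{cov}, $P(z+\omega)=A(z)P(z)A(z)^{-1}$, which gives the second bound.

(ii) Put $z_j=iy+j\omega$. Let $u_j$ and $s_j$ be unit vectors in the range and the kernel of $P(z_j)$. The component of $u_j$ orthogonal to $s_j$ has length $|\det(u_j,s_j)|=1/\|P(z_j)\|$. Since $\|A(z_j)s_j\|\ge1/K$,
\[
\|A(z_j)u_j\|\le\|A(z_j)s_j\|+\frac{K}{\|P(z_j)\|}
\le\|A(z_j)s_j\|\Big(1+\frac{K^2}{\|P(z_j)\|}\Big).
\]
The matrix $A(z_j)$ sends $u_j$ and $s_j$ to multiples of $u_{j+1}$ and $s_{j+1}$. So the products of $\|A(z_j)u_j\|$ and of $\|A(z_j)s_j\|$ over $0\le j<q$ are $|\mu(z_0)|$ and $|\mu(z_0)|^{-1}$. By \eqref{mu},
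\[
\frac{gq}{10}\le2\ln|\mu(z_0)|\le\sum_{j=0}^{q-1}\frac{K^2}{\|P(z_j)\|}.
\]
Some term of the sum is therefore at least $g/10$.

(iii) Consider the holomorphic function
\[
\zeta(z)=\begin{bmatrix}1&i\end{bmatrix}P(z)\begin{bmatrix}1\\ i\end{bmatrix},\qquad |\zeta|\le2\|P\|.
\]
For real $x$, the projection $P(x)$ is real and its range is $U(\omega,x)$. Let $u=(u_1,u_2)^{\mathsf T}$ be a unit vector of this line, and let $u^\perp=(-u_2,u_1)^{\mathsf T}$. Then $P(x)=u(u+tu^\perp)^{\mathsf T}$ for some real $t=t(x)$, and
\[
\zeta(x)=(u_1+iu_2)^2(1+it).
\]
So $|\zeta|\ge1$ on $\R/\Z$. The factor $1+it$ does not wind around $0$, so the winding number $k$ of $\zeta$ is the degree of $U(\omega,\cdot)$. By \eqref{dist} and Lemma \ref{degree}, $k=\pm m$.

By Jensen's formula, $J(y)=\int_0^1\ln|\zeta(x+iy)|\,dx$ is convex on $[-r,r]$ and $J'(0)=-2\pi k$. Since $J(0)\ge0$, we get $J(\pm y)\ge\mp2\pi ky$. One of the two signs gives (iii).
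\end{proof}

\section{An estimate for subharmonic functions}

We now pass from a bound at one point of each circle to a bound on the mean. This is the only step that involves $\beta(\alpha)$. In this section, $C$ denotes constants that depend only on $\alpha$, $b$ and $B$.

\begin{thm}\label{sub}
Let $b>\beta(\alpha)$, $r>5b$, $B>0$, $n\ge1$ and $\omega=p_n/q_n$. Let $\phi$ be smooth and subharmonic near $\Delta_r$. Suppose that, for $z\in\Delta_r$ and $|y|\le r$,
\begin{equation}\label{hyp}
\phi(z)\le Bq_n,\qquad \phi(z+\omega)\le\phi(z)+B,\qquad \min_{x\in\R}\phi(x+iy)\le0.
\end{equation}
Then
\[
\int_0^1\phi(x+iy)\,dx\le C\ln\ln(16+q_{n-1})\qquad\text{for }|y|\le r-5b.
\]
\end{thm}

For $0\le s\le r$, define
\[
M(s)=\max_{|y|\le s}\Big(\int_0^1\phi_+(x+iy)^2\,dx\Big)^{1/2}.
\]

\begin{lem}\label{step}
For $0\le k\le n$ and $b\le s\le r$,
\[
M(s-b)\le Bq_k+2e^{-bq_k}M(s).
\]
\end{lem}

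\begin{proof}
Put $v=(\phi-Bq_k)_+$ and $I(y)=\int_0^1v(x+iy)^2\,dx$. Fix $y$ and choose $x_0$ with $\phi(x_0+iy)\le0$. By \eqref{hyp}, $v(\cdot+iy)$ vanishes at $x_0+j\omega$ for $0\le j<q_k$. By \eqref{cf}, these points are obtained by moving the equally spaced points $x_0+jp_k/q_k$ in a common direction, each by less than $1/q_k$. So they cut the circle into arcs of length at most $2/q_k$. Wirtinger's inequality on each arc gives
\[
\int_0^1(\partial_xv)^2\,dx\ge\Big(\frac{\pi q_k}{2}\Big)^2I(y).
\]
The function $v^2$ has Lipschitz gradient $2v\nabla\phi$, and almost everywhere
\[
(\partial_x^2+\partial_y^2)v^2=2|\nabla v|^2+2v\,(\partial_x^2+\partial_y^2)\phi\ge2(\partial_xv)^2.
\]
Integrating in $x$, we find that $I'$ is Lipschitz and $I''\ge4q_k^2I$ almost everywhere. Since $I(\pm s)\le M(s)^2$, it follows that
\[
I(y)\le M(s)^2\,\frac{\cosh2q_ky}{\cosh2q_ks}\qquad(|y|\le s).
\]
Indeed, the left side minus the right side is nonpositive at $\pm s$ and convex wherever it is positive. For $|y|\le s-b$ this gives $I(y)\le2e^{-2bq_k}M(s)^2$. The lemma follows because $\phi_+\le Bq_k+v$.
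\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sub}]
We claim that
\begin{equation}\label{log}
M(s-2b)\le C\ln(2+M(s))\qquad(2b\le s\le r).
\end{equation}
Let $t=1+b^{-1}\ln(1+M(s))$. If $t\ge q_n$, then $M(s-2b)\le Bq_n\le Bt$. Otherwise choose $k<n$ with $q_k\le t<q_{k+1}$. Two applications of Lemma \ref{step} give
\[
M(s-2b)\le Bq_k+2e^{-bq_k}\big(Bq_{k+1}+2e^{-bq_{k+1}}M(s)\big)\le Bt+C,
\]
where we used \eqref{beta} and $e^{-bt}M(s)\le1$. This proves \eqref{log}.

Now $M(r)\le Bq_n$, so Lemma \ref{step} with $k=n-1$ and \eqref{beta} give $M(r-b)\le Cq_{n-1}$. Applying \eqref{log} twice, we obtain $M(r-5b)\le C\ln\ln(16+q_{n-1})$. Finally, the mean of $\phi$ on a circle is at most the $L^2$ norm of $\phi_+$ there.
\end{proof}

\section{Proofs of the main theorems}

\begin{thm}\label{general}
If $r$ is admissible, then $\gamma\ge2\pi(r-5\beta(\alpha))$.
\end{thm}

\begin{proof}
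Since $\gamma\ge0$, we may assume $r>5\beta(\alpha)$. Fix $b$ with $\beta(\alpha)<b<r/5$. Let $G_m$ be a gap of small length $g>0$, take $n$ and $P$ from Theorem \ref{proj}, and set
\[
\phi(z)=\ln\|P(z)\|-\ln(10K^2/g).
\]
As $P$ is a projection of rank one, $\|P\|^2=\sum_{j,l}|P_{jl}|^2\ge1$. Hence $\phi$ is smooth and subharmonic. By Theorem \ref{proj}(i) and (ii), it satisfies \eqref{hyp} with $B=2\ln(2K)$. Also $q_{n-1}<C_0/g$, by the choice of $n$.

Comparing Theorem \ref{proj}(iii) with Theorem \ref{sub} on the circles $\Im z=\pm(r-5b)$ gives
\[
2\pi(r-5b)|m|\le\ln\frac{20K^2}{g}+C\ln\ln\Big(16+\frac{C_0}{g}\Big).
\]
The constants do not depend on the gap, so the right side is $(1+o(1))\ln(1/g)$ as $g\to0$. The gap lengths tend to $0$ as $|m|\to\infty$, and labels with $E_m^+=E_m^-$ need no estimate. Therefore $\gamma\ge2\pi(r-5b)$. Now let $b$ decrease to $\beta(\alpha)$.
\end{proof}

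\begin{proof}[\bf Proof of Theorem \ref{rate}]
Combine Theorem \ref{general} with Lemma \ref{chambers}. In (i), there is nothing to prove if $a\le\sqrt\delta$. In (ii), let $2\pi r$ increase to $-\ln|\lambda|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $\lambda=0$ there are no gaps. Otherwise it suffices to show that $\gamma>h/5$. In Theorem \ref{rate}(i) take $a=h/2$. Then $\delta\le1$ and $\sqrt\delta\le h/4$, so
\[
\gamma\ge2\pi\Big(\frac h2-\frac h4-\frac h5\Big)=\frac{\pi h}{10}>\frac h5.
\]
For the AMO with $0<|\lambda|\le e^{-25h}$, Theorem \ref{rate}(ii) gives $\gamma\ge25h-\frac{2\pi}{5}h>\frac h5$.
\end{proof}

\end{document}
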